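\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\kk{{\Bbbk}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{The real Waring rank of monomials with large exponents,\\ up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the real and the complex Waring rank of a monomial $X_0^{a_0}\cdots X_n^{a_n}$ with least exponent $a>0$. The upper bound of Han and Moon for the real rank can exceed the complex rank by a factor of order $\min(n,a)$. We prove that an absolute constant factor suffices whenever $a\ge n$. This determines the order of the real rank of these monomials, uniformly in the number of variables. More generally, the factor is $O(1+\log n/\log(a+1))$ as soon as $a\ge(\log n)^{10}$, so it is bounded in every range $a\ge n^{\varepsilon}$. The proof rests on a construction of systems $x_j^{N_j}=g_j(x)$, with $\deg g_j$ well below $N_j$, almost all of whose solutions are real.
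\end{abstract}

\noindent\textbf{MSC codes.} 14P99, 12D10, 14N07, 14M10, 15A69

\tableofcontents

\section{Introduction}\label{intro}

The Waring rank of a form counts how many powers of linear forms are needed to express it. This number depends on the ground field, and the subject of this paper is how much it can grow for a monomial when only real linear forms are allowed.

Let $\kk$ be a field of characteristic zero and let $F\in\kk[X_0,\ldots,X_n]$ be a form of degree $d$. The \textit{Waring rank} $\rank_\kk(F)$ is the least $r$ such that
\[
F=\sum_{i=1}^r\lambda_iL_i^d
\]
for some $\lambda_i\in\kk$ and some linear forms $L_i$ over $\kk$. We refer to \cite{IK} for the history of the problem.

For a monomial $M=X_0^{a_0}X_1^{a_1}\cdots X_n^{a_n}$ with $a=\min(a_i)>0$, Carlini, Catalisano and Geramita \cite{CCG} (see also \cite{BBT}) proved that
\begin{equation}\label{complex}
\rank_\CC(M)=\frac1{a+1}\prod_{i=0}^n(a_i+1).
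\end{equation}
The real rank is less well understood. It equals $a_0+a_1$ when $n=1$ \cite{BCG}. Carlini, Kummer, Oneto and Ventura \cite{CKOV} showed that it agrees with \eqref{complex} exactly when $a=1$, and that it never exceeds $\frac1{2a}\prod_{i=0}^n(a_i+a)$. Han and Moon \cite{HM} improved this to
\begin{equation}\label{HMbound}
\rank_\R(M)\le\frac12\bigg\{\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)\bigg\}.
\end{equation}
For equal exponents, the right side of \eqref{HMbound} is larger than \eqref{complex} by a factor of order $\min(n,a)$.

Our main result is the following bound. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main_thm}
There is an absolute constant $C$ with the following property. Let $M=X_0^{a_0}\cdots X_n^{a_n}$ with $n\ge1$ and $a=\min(a_i)>0$. If $a\ge(\log n)^{10}$, then
\[
\rank_\R(M)\le C\bigg(1+\frac{\log n}{\log(a+1)}\bigg)\rank_\CC(M).
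\]
Without any hypothesis on $a$, we have $\rank_\R(M)\le C(1+\log n)\rank_\CC(M)$.
\end{theorem}

\begin{corollary}\label{main_cor}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n\ge 1$ and all monomials $M$ with $\min(a_i)\ge n^\varepsilon$,
\[
\rank_\CC(M)\le\rank_\R(M)\le C_\varepsilon\rank_\CC(M).
\]
\end{corollary}

In the range of the corollary our bound therefore has the best possible order. For example, the real rank of $(X_0\cdots X_n)^a$ with $a\ge n$ lies between $(a+1)^n$ and $C_1(a+1)^n$, while \eqref{HMbound} has order $n(a+1)^n$. We do not know whether one constant works for all monomials. This question and the other limits of the result are discussed in Remark \ref{limits}.

The paper is organized as follows. In Section \ref{sect_prelim} we restate apolarity in affine terms and collect some elementary tools. Section \ref{sect_proof} contains the proof. Our apolar sets come from the zeros of a few systems $x_j^{a_j+1}=tg_j(x)$, and the lower the degrees of the $g_j$ are, the fewer values of $t$ we need. The difficulty is that such a system cannot have only real simple zeros once $\deg g_j\le a_j-2$ for all $j$ \cite[Theorem 3.4]{CKOV}. In Subsections \ref{subsect_system} and \ref{subsect_initial} we use Viro's method \cite{V,St} to make \textit{almost} all zeros real. In Subsection \ref{subsect_bound} we trade the remaining zeros for real points on curves of small degree. Subsection \ref{subsect_remarks} compares the result with earlier bounds.

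\section{Preliminaries and notations}\label{sect_prelim}

We order the exponents so that $a=a_0\le a_1\le\cdots\le a_n$, and we put
\[
N_i=a_i+1,\qquad d=a_0+\cdots+a_n,\qquad R=N_1\cdots N_n=\rank_\CC(M).
\]
Let $T_{\le d}$ be the space of polynomials of degree at most $d$ in $T=\R[x_1,\ldots,x_n]$. For $F\in T_{\le d}$, let $\delta(F)$ be the coefficient of $x_1^{a_1}\cdots x_n^{a_n}$ in $F$. A linear functional on $T_{\le d}$ is \textit{supported on} a finite set $Z\subset\CC^n$ if it is a complex linear combination of the evaluations at the points of $Z$. We write $\rho(a_0,\ldots,a_n)$ for the least size of a set $Z\subset\R^n$ on which $\delta$ is supported.

Part (1) of the next lemma is one direction of the Apolarity Lemma \cite[Lemma 1.15]{IK}. Part (2) is a variant of the grid construction in \cite[Theorem 3.1]{CKOV}.

\begin{lemma}\label{apolarity}
\textup{(1)} $\rank_\R(M)\le\rho(a_0,\ldots,a_n)$.

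\textup{(2)} $\rho(a_0,\ldots,a_n)\le(N_n+a)\,\rho(a_0,\ldots,a_{n-1})$, where $\rho(a_0)=1$.
\end{lemma}

\begin{proof}
(1) Let $\delta(F)=\sum_{p\in Z}\lambda_pF(p)$ with $Z\subset\R^n$. Taking real parts, we may assume $\lambda_p\in\R$. By the multinomial theorem, $\sum_p\lambda_p(X_0+p_1X_1+\cdots+p_nX_n)^d$ is a nonzero multiple of $M$.

(2) By Lagrange interpolation, the coefficient of $x_n^{a_n}$ in a polynomial in $x_n$ of degree at most $a_n+a$ is a fixed combination of its values at $N_n+a$ real points. Take the product of this formula with a formula for $(a_0,\ldots,a_{n-1})$, and apply it to a monomial of degree at most $d$. The result is zero if the exponent of $x_n$ is less than $a_n$, or if the degree in the other variables is less than $a_1+\cdots+a_{n-1}$. Otherwise both formulas are used within their ranges of validity. So the product formula computes $\delta$.
\end{proof}

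\begin{definition}\label{def_gap}
Let $\gamma\ge1$, and let $f_j=x_j^{N_j}-g_j$ $(j\in J)$ be real polynomials in the variables $x_j$ $(j\in J)$. This system has \textit{gap} $\gamma$ if $\deg g_j\le N_j-\gamma$ for all $j$. It has \textit{defect at most} $\epsilon$ if it has at least $(1-\epsilon)\prod_{j\in J}N_j$ nondegenerate real zeros, that is, real zeros at which the Jacobian does not vanish.
\end{definition}

Nondegenerate real zeros survive small real perturbations of the coefficients. If systems in disjoint sets of variables are put together, the defect is at most the sum of their defects.

The gap is used through the following lemma. It lets us recover $\delta$ by interpolation in a parameter, as in Bini's passage from approximate to exact algorithms \cite{Bi}.

\begin{lemma}\label{pencil}
Let $J\subset\{1,\ldots,n\}$, and let $g_j\in T$ have degree at most $N_j-\gamma$ for $j\in J$. For $F\in T_{\le d}$, let $\mu_t(F)$ be the coefficient of $\prod_{j\in J}x_j^{a_j}$ in the remainder of $F$ modulo the polynomials $x_j^{N_j}-tg_j$ $(j\in J)$. It is a polynomial in $t$ and the $x_i$ with $i\notin J$.
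\begin{enumerate}
\item[\textup{(1)}] If $t$ is given degree $\gamma$, then $\deg\mu_t(F)\le d-\sum_{j\in J}a_j$. Also, $\mu_0(F)$ is the coefficient of $\prod_{j\in J}x_j^{a_j}$ in $F$.
\item[\textup{(2)}] Fix real values of $t$ and of the $x_i$ with $i\notin J$. If the system then has $\prod_{j\in J}N_j$ distinct complex zeros, the functional $F\mapsto\mu_t(F)$ is supported on the corresponding points of $\CC^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a degree order in the variables $x_j$ $(j\in J)$, the leading terms $x_j^{N_j}$ are monic and pairwise coprime. Hence the monomials with all exponents less than the $N_j$ form a basis of the quotient, before and after specializing the other variables. Replacing $x_j^{N_j}$ by $tg_j$ never raises the degree, which gives (1). In (2) the number of zeros equals the dimension of the quotient. So the class of $F$ depends linearly on the values of $F$ at the zeros.
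\end{proof}

To produce real zeros we need two standard facts. We include their short proofs.

\begin{lemma}\label{hyperbolic}
Let $\alpha>0$ and let $\kappa_0,\ldots,\kappa_L$ be nonzero real numbers. For all large $\theta$, the polynomial $\sum_{l=0}^L\kappa_l\theta^{-\alpha l^2}z^l$ has $L$ distinct nonzero real roots.
\end{lemma}

\begin{proof}
At $|z|=\theta^{2\alpha i}$ the $l$-th term has absolute value $|\kappa_l|\theta^{\alpha i^2-\alpha(l-i)^2}$, so the $i$-th term determines the sign. For $0\le i<L$ there is therefore a root with $\theta^{2\alpha i}<|z|<\theta^{2\alpha(i+1)}$. It is positive if $\kappa_i\kappa_{i+1}<0$ and negative otherwise.
\end{proof}

Let $f$ be a finite sum of terms $\kappa q^\alpha x^m$, where $\kappa,\alpha\in\R$ and $q>1$ is a parameter. For a real vector $w$, the \textit{weight} of such a term is $\wt(\kappa q^\alpha x^m)=\alpha+m\cdot w$. The \textit{initial form} $\ini_w(f)$ is the sum of $\kappa\xi^m$ over the terms of greatest weight. The next lemma is the zero-dimensional case of Viro's method \cite{V,St}.

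\begin{lemma}\label{viro}
Let $f_1,\ldots,f_B$ be such sums in $B$ variables. Suppose that, for each $w$ in a finite subset of $\R^B$, the system $(\ini_w(f_j))_j$ has at least $r_w$ nondegenerate zeros in $(\R\setminus\{0\})^B$. Then for all large $q$ the system $(f_j)_j$ has at least $\sum_wr_w$ nondegenerate real zeros.
\end{lemma}

\begin{proof}
Substitute $x_i=q^{w_i}\xi_i$ and divide each $f_j$ by the largest power of $q$ that occurs. As $q\to\infty$, the result tends to $\ini_w(f_j)$, so the nondegenerate real zeros persist. Zeros belonging to different $w$ have different orders of magnitude in some coordinate, and so they are distinct.
\end{proof}

\section{Proof of the main result}\label{sect_proof}

\subsection{The polynomials $f_j$}\label{subsect_system}

In this subsection and the next we work with one block of variables $x_j$, indexed cyclically by $j\in\ZZ/B\ZZ$. We fix integers $h,s,b,k,B$ and $N_j$ such that
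\begin{equation}\label{parameters}
h\ge3,\quad s\ge0,\quad b\ge\max(2,10s^2),\quad k=b^2,\quad B\ge3h+2,\quad 20hk\le N_j\le k^h.
\end{equation}
We put
\[
\Lambda=k^{-h},\qquad c_j=\Big\lfloor\frac{N_j}{2k}\Big\rfloor,\qquad D_j=N_j-c_jk,\qquad E_j=D_j-4k\Lambda .
\]
Then $c_j\ge10h$ and $D_j\ge4k$, so that $E_j\ge(1-\Lambda)D_j$.

Here is the idea of the construction. We perturb the system
\[
x_j^{D_j}\prod_{c=1}^{c_j}(x_j^k+cx_{j+1})=0\qquad(j\in\ZZ/B\ZZ).
\]
If the equations $j-\ell,\ldots,j-1$ are solved by binomial factors, then $x_{j-\ell},\ldots,x_j$ are real multiples of $z,z^k,\ldots,z^{k^\ell}$. By writing exponents in base $k$, we can perturb the factor $x_j^{D_j}$ into a polynomial in $z$ with only real roots. Each digit costs up to $k$ in the degree, so this preserves the gap only for small $\ell$. For large $\ell$ we use other equations to make some spare variables proportional to $b$-th powers of the $x_{j-u}$. A digit then costs less than $2b$. Which variables are spare depends on the solution, and monomials $\chi_\sigma$ will select the right perturbation in each case.

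\begin{definition}\label{def_state}
A \textit{state} is a proper subset $I\subset\ZZ/B\ZZ$. The \textit{depth} $\tau(i)$ of an index $i$ is the least $u\ge0$ with $i+u\notin I$. An index $j\notin I$ is a \textit{head}. Its \textit{length} $\ell(j)$ is the largest $\ell\ge0$ with $j-1,\ldots,j-\ell\in I$, and its \textit{string} is $\{j-\ell(j),\ldots,j\}$. The strings partition $\ZZ/B\ZZ$.

The \textit{pattern} of $I$ is the pair $\sigma=(P,Q)$, where
\[
P=\{i:\tau(i)=h\},\qquad Q=\{i:\tau(i)>h\}.
\]
An index $i$ is \textit{deep} if $\tau(i)>3h$. It is \textit{spare} if $i=j-h$ for a head $j$ of length exactly $h$. The state is \textit{good} if $|P|+|Q|\le s$ and there are at least as many spare indices as deep ones.
\end{definition}

The pattern determines all strings of length at least $h$. Indeed, their heads are the indices $i+h$ with $i\in P$, and the length of $i+h$ is $h$ plus the number of consecutive elements of $Q$ preceding $i$. Thus the depths on $P\cup Q$, the deep and spare indices, and goodness depend only on the pattern.

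For each good pattern $\sigma=(P,Q)$ we fix an injection $\pi$ from its deep indices to its spare indices. We also put $\hat x_i=q^{k^{-\tau(i)}}x_i$ for $i\in P\cup Q$, and
\[
\chi_\sigma=\prod_{i\in P\cup Q}(q^{2\Lambda}x_i)^{5bs}\prod_{i\in Q}(q^{\Lambda/2}x_i)^{5bs}.
\]
Both $\pi$ and $\hat x_i$ depend on $\sigma$.

Suppose that $\nu\ge0$ has a finite expansion $\nu=\sum_{u\ge0}\nu_uk^{-u}$ with integers $\nu_0\ge0$ and $0\le\nu_u<k$ for $u\ge1$. We define
\[
m_j(\nu)=\prod_{u\ge0}\big(q^{k^{-u}}x_{j-u}\big)^{\nu_u}.
\]

\begin{definition}\label{def_G}
Let $\theta_1,\theta_2>1$ be real parameters. For every $j$, put
\[
G_j^0=\sum_{\nu\in k^{1-h}\ZZ,\ 0\le\nu<D_j}\theta_1^{D_j^2-\nu^2}m_j(\nu).
\]
Let $\sigma=(P,Q)$ be a good pattern with $j-h\in P$, so that $j$ is a head of some length $\ell\ge h$. We define $G_j^\sigma$ as follows.
\begin{enumerate}
\item[(I)] If $j-h=\pi(i)$ for a deep index $i$, put $L_j=k^hE_j$ and
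\[
G_j^\sigma=\sum_{l=0}^{L_j}\theta_1^{-l^2}\,m_j(lk^{-h})\prod_{u=0}^{2h}\hat x_{i+u}^{\beta_u(l)},
\]
where $b(L_j-l)=\sum_{u=0}^{2h}\beta_u(l)k^u$ is the expansion in base $k$. This makes sense because $bL_j<k^{2h+1}$ and $i,\ldots,i+2h\in Q$.
\item[(II)] Otherwise, put
\[
G_j^\sigma=\sum_{l=0}^{k^\ell E_j}\theta_2^{-l^2}\,\widetilde m_j(lk^{-\ell}).
\]
Here $\widetilde m_j(\nu)$ is obtained from $m_j(\nu)$ by changing the factor $\hat x_i^{\nu_u}$ of each deep index $i=j-u$ in the string of $j$ into $\hat x_i^{\nu'}\hat x_{\pi(i)}^{\nu''}$, where $\nu_u=\nu'+b\nu''$ and $0\le\nu',\nu''<b$.
\end{enumerate}
Finally, with the sum taken over the good patterns such that $j-h\in P$, let
\begin{equation}\label{def_f}
f_j=x_j^{D_j}\prod_{c=1}^{c_j}(x_j^k+cx_{j+1})+c_j!\,q^{-D_j}x_{j+1}^{c_j}\Big(G_j^0+\sum_\sigma\chi_\sigma G_j^\sigma\Big).
\end{equation}
\end{definition}

\begin{remark}\label{shape}
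In both cases, each term of $G_j^\sigma$ is a constant times the product of two monomials. The \textit{inner} one is $m_j(\nu)$ for some $\nu\in k^{-h}\ZZ$ with $0\le\nu\le E_j$. The \textit{outer} one is a monomial in the $\hat x_i$, with exponents less than $b$ for $i\in P$ and less than $k$ for $i\in Q$.
\end{remark}

\begin{lemma}\label{gap}
The system $(f_j)$ has gap $k-1$.
\end{lemma}

\begin{proof}
The first summand of \eqref{def_f} is $x_j^{N_j}$ plus terms of degree at most $N_j-(k-1)$. The terms of $G_j^0$ and the inner monomials have degree at most $D_j+hk$. An outer monomial has degree at most $(2h+1)k$ in case (I), and at most $2hk+bs\le(2h+1)k$ in case (II). Moreover, $\deg\chi_\sigma\le10bs^2\le k$. So the second summand has degree at most $c_j+D_j+(3h+2)k$. This is at most $N_j-(k-1)$, because
\[
(3h+2)k\le(10h-1)(k-1)\le(c_j-1)(k-1).\qedhere
\]
\end{proof}

\subsection{Initial forms of the $f_j$ and their real zeros}\label{subsect_initial}

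To a state $I$ we attach the weight vector $w$ given by
\[
w_i=-k^{-\tau(i)}.
\]
Different states have different weight vectors. We proceed in three steps.
\begin{enumerate}
\item We compute the initial forms at each good state (Proposition \ref{initial}).
\item We count their real zeros (Proposition \ref{count}).
\item We show that almost all states are good (Lemma \ref{probability}).
\end{enumerate}

\begin{proposition}\label{initial}
Let $I$ be a good state with pattern $\sigma$ and weight vector $w$.
\begin{enumerate}
\item[\textup{(1)}] If $j\in I$, then $\ini_w(f_j)=\xi_j^{D_j}\prod_{c=1}^{c_j}(\xi_j^k+c\xi_{j+1})$.
\item[\textup{(2)}] If $j$ is a head of length $\ell<h$, then
\[
\ini_w(f_j)=c_j!\,\xi_{j+1}^{c_j}\sum_{\nu\in k^{-\ell}\ZZ,\ 0\le\nu\le D_j}\theta_1^{D_j^2-\nu^2}m_j(\nu)\big|_{q=1,\,x=\xi}.
\]
\item[\textup{(3)}] If $j$ is a head of length at least $h$, then $\ini_w(f_j)=c_j!\,\xi_{j+1}^{c_j}\,G_j^\sigma\big|_{q=1,\,x=\xi}$.
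\end{enumerate}
\end{proposition}

\begin{proof}
We begin with some estimates. Since $\tau(j-u)\le\tau(j)+u$, we have $w_{j-u}\le k^{-u}w_j$. Hence
\begin{equation}\label{wt_inner}
\wt(m_j(\nu))\le\nu(1+w_j).
\end{equation}
If $j$ is a head, the right side is $0$. In that case $\tau(j-u)=u$ exactly for $u\le\ell(j)$, so equality holds in \eqref{wt_inner} if and only if $\nu\in k^{-\ell(j)}\ZZ$.

Now let $\sigma'=(P',Q')$ be any pattern occurring in \eqref{def_f}. Such a pattern exists only if $s\ge1$. All $w_i$ are negative, so the variable $\hat x_i$ belonging to $\sigma'$ has weight at most $\Lambda$ for $i\in P'$ and at most $\Lambda/k$ for $i\in Q'$. By Remark \ref{shape}, each outer monomial $\omega$ of $G_j^{\sigma'}$ satisfies
\begin{equation}\label{wt_outer}
\wt(\omega)\le bs\Lambda,\qquad \wt(\chi_{\sigma'}\omega)\le\Big(\frac{25}2bs^2+bs\Big)\Lambda<2k\Lambda .
\end{equation}
The second bound also holds if some factors of $\chi_{\sigma'}$ are omitted.

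(1) Here $kw_j=w_{j+1}$, so all terms of the first summand of \eqref{def_f} have weight $D_jw_j+c_jw_{j+1}$. We must show that each term of $G_j^0+\sum\chi_{\sigma'}G_j^{\sigma'}$ has weight less than $D_j(1+w_j)$. Note that $1+w_j\ge1/2$. For $G_j^0$ the claim follows from \eqref{wt_inner}. By \eqref{wt_inner} and \eqref{wt_outer}, the other terms have weight less than
\[
E_j(1+w_j)+2k\Lambda\le D_j(1+w_j).
\]

For (2) and (3), observe that $kw_j=-k<w_{j+1}$ when $j$ is a head. The first summand of \eqref{def_f} then has a single term of greatest weight, namely $c_j!\,q^{-D_j}x_{j+1}^{c_j}m_j(D_j)$. So it suffices to find the terms of greatest weight in
\[
m_j(D_j)+G_j^0+\sum_{\sigma'}\chi_{\sigma'}G_j^{\sigma'}.
\]
The terms of $m_j(D_j)+G_j^0$ and all inner monomials have weight at most $0$.

(2) The terms of weight $0$ in $m_j(D_j)+G_j^0$ are those listed in the statement. Since $\ell<h$, we have $\tau(j-h)<h$ and thus $w_{j-h}\le-k\Lambda$. Each $\chi_{\sigma'}$ contains the factor $(q^{2\Lambda}x_{j-h})^{5bs}$, whose weight is at most $-5bs(k-2)\Lambda\le-2k\Lambda$. By \eqref{wt_outer}, all terms of $\chi_{\sigma'}G_j^{\sigma'}$ have negative weight.

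(3) Consider the $2B$ monomials $(q^{2\Lambda}x_i)^{5bs}$ and $(q^{\Lambda/2}x_i)^{5bs}$. Since $k\ge4$, the weight of each has absolute value at least $\frac54bs\Lambda$. Those of positive weight are exactly the factors of $\chi_\sigma$. Therefore
\[
\wt(\chi_\sigma)>0,\qquad \wt(\chi_{\sigma'})\le\wt(\chi_\sigma)-\tfrac54bs\Lambda\quad\text{for }\sigma'\ne\sigma .
\]
All terms of $G_j^\sigma$ have weight $0$, and by \eqref{wt_outer} those of $G_j^{\sigma'}$ have weight at most $bs\Lambda$. So the terms of greatest weight are exactly those of $\chi_\sigma G_j^\sigma$.
\end{proof}

From now on we regard $I$ as a random subset of $\ZZ/B\ZZ$ which contains each $j$ independently with probability $p_j=c_jk/N_j$. The full set is counted as not good. By \eqref{parameters},
\begin{equation}\label{pj}
\frac12\Big(1-\frac1{10h}\Big)\le p_j\le\frac12 .
\end{equation}

\begin{proposition}\label{count}
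For suitable $\theta_1,\theta_2$ and $q$, the system $(f_j)$ has defect at most
\[
Bk^{-h}+\Pr(I\text{ is not good}).
\]
\end{proposition}

\begin{proof}
Fix a good state $I$. We solve the initial system of Proposition \ref{initial} in $(\R\setminus\{0\})^B$.

\smallskip
\noindent\textsc{Step 1 [Indices in $I$].}
For each $i\in I$, choose one of the $c_i$ factors $\xi_i^k+c\xi_{i+1}$ and set it equal to zero. Different choices have disjoint sets of solutions. For a fixed choice, the solutions form a manifold that is cut out transversally. It has the coordinates $z_j=\xi_{j-\ell(j)}$, one for each head $j$. For $0\le u\le\ell(j)$, the function $\xi_{j-u}$ is a nonzero real multiple of $z_j^{k^{\ell(j)-u}}$. Consequently $m_j(lk^{-\ell(j)})$ becomes a nonzero real multiple of $z_j^l$.

\smallskip
\noindent\textsc{Step 2 [Short strings and case (I)].}
Up to nonvanishing factors, the equation of a head $j$ of length $\ell<h$ and the equation of a head $j=\pi(i)+h$ now read
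\[
\sum_{l=0}^{k^\ell D_j}\kappa_l\,\theta_1^{-l^2/k^{2\ell}}z_j^l=0
\qquad\text{and}\qquad
\sum_{l=0}^{L_j}\kappa_l\,\theta_1^{-l^2}\big(z_j/\xi_i^b\big)^l=0,
\]
respectively. The $\kappa_l$ are nonzero real numbers independent of $\theta_1$ and $\theta_2$. As the state, the head and the choice in Step 1 vary, only finitely many such equations arise. By Lemma \ref{hyperbolic}, we can fix $\theta_1$ so that all of them have only simple nonzero real roots. An equation of the second kind then gives $k^hE_j$ alternatives $\xi_{\pi(i)}=\zeta\xi_i^b$ with $\zeta\in\R\setminus\{0\}$.

\smallskip
\noindent\textsc{Step 3 [Case (II)].}
Choose one of these alternatives for each deep index. For a remaining head $j$, of length $\ell$, the monomial $\widetilde m_j(lk^{-\ell})$ becomes a nonzero real multiple of $z_j^l$. Its equation therefore reads
\[
\sum_{l=0}^{k^\ell E_j}\kappa'_l\,\theta_2^{-l^2}z_j^l=0,
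\]
with nonzero real $\kappa'_l$ independent of $\theta_2$. Again there are finitely many such equations, and we fix $\theta_2$ so that all of them have only simple nonzero real roots.

\smallskip
\noindent\textsc{Step 4 [Counting].}
A deep index lies in a string of length greater than $h$, whose coordinate was fixed in Step 3. The chosen alternatives therefore determine the coordinates $z_j$ of case (I). Since all roots used are simple, the zeros we obtain are nondegenerate. Each head $j$ contributes at least $k^{\ell(j)}E_j$ choices, and $\sum_j\ell(j)=|I|$. So the number of zeros is at least
\[
\prod_{i\in I}c_ik\prod_{j\notin I}E_j\ \ge\ (1-\Lambda)^B\prod_{i\in I}p_i\prod_{j\notin I}(1-p_j)\prod_{j\in\ZZ/B\ZZ}N_j .
\]
We sum over the good states and apply Lemma \ref{viro}. For large $q$ this gives at least
\[
(1-\Lambda)^B\Pr(I\text{ is good})\prod_jN_j
\]
nondegenerate real zeros, and the assertion follows.
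\end{proof}

\begin{lemma}\label{probability}
Let $\mu=2^{-h}B$. If $s=\lfloor3\mu\rfloor$, then $\Pr(I\text{ is not good})\le3\exp(-\mu/(150h))$. If $s=0$, then this probability is at most $\mu$.
\end{lemma}

\begin{proof}
Let $U_1$, $U_2$ and $U_3$ count the indices of depth at least $h$, the deep indices and the spare indices, respectively. For the full set we take all depths to be infinite. By \eqref{pj} and $h\ge3$,
\[
\EE U_1\le\mu,\qquad \EE U_2\le\frac{\mu}{128},\qquad \EE U_3\ge\frac\mu4\Big(1-\frac1{10h}\Big)^h\ge\frac{9\mu}{40}.
\]
If $U_1=0$, then $I$ is good. This proves the second assertion.

For the first we use the colouring argument of Janson \cite{J}. Each $U\in\{U_1,U_2,U_3\}$ is a sum of $B$ indicator variables, which depend on the $B$ translates of an interval of at most $3h+1$ indices. Each translate meets at most $6h$ others. So the indicators can be divided into $7h$ classes, each consisting of independent variables. H\"older's inequality gives
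\[
\EE\exp\Big(\frac{\lambda U}{7h}\Big)\le\exp\Big(\frac{(e^\lambda-1)\,\EE U}{7h}\Big)\qquad(\lambda\in\R).
\]
Taking $\lambda=\pm1$ and using Markov's inequality, we get
\[
\Pr(U\ge v)\le\exp\Big(-\frac{v-2\,\EE U}{7h}\Big),\qquad
\Pr(U\le v)\le\exp\Big(-\frac{\frac12\EE U-v}{7h}\Big).
\]
Hence each of the events $U_1\ge3\mu$, $U_2\ge\mu/16$ and $U_3\le\mu/16$ has probability at most $\exp(-\mu/(150h))$. If none of them occurs, then $I$ is a proper subset because $3\mu<B$, and it is good.
\end{proof}

\subsection{Proof for the upper bound}\label{subsect_bound}

We first choose the parameters and put several blocks together. For $n\ge3$, define
\[
h(n,a)=\begin{cases}3+\lceil22\log n/\log a\rceil&\text{if }a\ge(\log n)^{10},\\ \lceil11\log_2n\rceil&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{systems}
There is an absolute constant $n_0\ge4$ with the following property. Let $n\ge n_0$ and $a_n\le n^2a$, and let $J$ be $\{1,\ldots,n\}$ or $\{3,\ldots,n\}$. Then there is a system $x_j^{N_j}-g_j$ $(j\in J)$ with defect at most $n^{-9}$ and with a gap $\gamma$ such that $1\le\gamma\le a$ and $a/\gamma\le80h(n,a)$.
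\end{proposition}

\begin{proof}
Write $h=h(n,a)$. If $a<80h$, we take $\gamma=1$ and the polynomials $\prod_{c=1}^{N_j}(x_j-c)$, which have defect $0$. So assume $a\ge80h$, and put
\[
b=\Big\lfloor\sqrt{a/(20h)}\Big\rfloor\ge2,\qquad k=b^2,\qquad\gamma=k-1 .
\]
Then $20hk\le N_j\le2n^2a$ and $\gamma\ge(b+1)^2/3\ge a/(60h)$. The estimates below hold for all large $n$, uniformly in $a$.

Suppose that $a\ge(\log n)^{10}$. Then $h\le\log n\le a^{1/10}$ and $2^h\le\sqrt n$. Thus $k\ge\sqrt a$, and so $k^h\ge a^{3/2}n^{11}\ge N_j$. The number $B_0=2^h\lceil1650h\log n\rceil$ is at most $n-2$, so we can divide $J$ into blocks whose sizes $B$ satisfy $B_0\le B<2B_0$. For each block let $s=\lfloor3\cdot2^{-h}B\rfloor$. Then $10s^2=O((\log n)^4)$, while $b\ge\frac15(\log n)^{9/2}$. Hence \eqref{parameters} holds. By Lemma \ref{gap}, Proposition \ref{count} and Lemma \ref{probability}, each block carries a system with gap $\gamma$ and defect at most $(B+3)n^{-11}$. The total defect is at most $4n^{-10}\le n^{-9}$.

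Suppose instead that $a<(\log n)^{10}$. We use a single block and $s=0$. Now $k^h\ge n^{22}\ge N_j$, so \eqref{parameters} holds again. The defect is at most $nk^{-h}+n2^{-h}\le n^{-9}$.
\end{proof}

It remains to remove the nonreal zeros. We use the following observation, in which \textit{real} means defined over $\R$.

\begin{lemma}\label{curve}
Let $\Gamma\subset\CC^n$ be a real curve which is irreducible over $\CC$ and has infinitely many real points. Suppose that, on its smooth projective model, the poles of all coordinate functions are bounded by an effective divisor of degree $v$. Then there is a set of at most $dv+1$ real points which supports the evaluation at every point of $\Gamma$.
\end{lemma}

\begin{proof}
The restrictions to $\Gamma$ of the elements of $T_{\le d}$ have poles bounded by a divisor of degree $dv$. So they span a complex vector space of dimension at most $dv+1$. The real points are Zariski dense in $\Gamma$, so the evaluations at them span the dual space. Choose a basis among these evaluations.
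\end{proof}

When $a$ is at most a power of $n$, it is enough to take lines for $\Gamma$. For larger $a$, a line through each nonreal zero would cost too much, and we shall put all of these zeros on one curve.

\begin{proposition}\label{upper}
If $n\ge n_0$ and $a_n\le n^2a$, then $\rho(a_0,\ldots,a_n)\le26\,(80h(n,a)+1)\,R$.
\end{proposition}

\begin{proof}
Note that $d+1\le2n^3a$. In both cases below we take a system from Proposition \ref{systems}, and we let $t$ run through a set of $\lfloor a/\gamma\rfloor+1\le80h(n,a)+1$ distinct real numbers close to $1$.

\medskip
\noindent\textsc{Case 1 [$a<n^6$].}
Take $J=\{1,\ldots,n\}$. We add small general real constants to the $g_j$. By generic smoothness, the system $x_j^{N_j}=tg_j$ then has $R$ distinct zeros for each of our $t$, and at most $n^{-9}R$ of them are nonreal. By Lemma \ref{pencil}(2), $\mu_t$ is supported on these zeros. A nonreal zero lies on the real line joining it to its conjugate. By Lemma \ref{curve}, $\mu_t$ is therefore supported on at most
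\[
R+n^{-9}R(d+1)\le3R
\]
real points. By Lemma \ref{pencil}(1), $\mu_t(F)$ has degree at most $a/\gamma$ in $t$. So $\delta=\mu_0$ is a linear combination of our $\mu_t$, and the bound follows.

\medskip
\noindent\textsc{Case 2 [$a\ge n^6$].}
Take $J=\{3,\ldots,n\}$, and put $R'=N_3\cdots N_n$ and $\Delta=R'/N_3$. We apply Lemma \ref{pencil} to the equations
\begin{equation}\label{coupled}
x_3^{N_3}=t(g_3+x_2),\qquad x_j^{N_j}=tg_j\quad(4\le j\le n).
\end{equation}
Then $\mu_t(F)\in\R[t,x_1,x_2]$ has degree at most $a+a_1+a_2$, where $t$ has degree $\gamma$. Let $\delta_t(F)$ be its coefficient of $x_1^{a_1}x_2^{a_2}$. This has degree at most $a/\gamma$ in $t$, and $\delta_0=\delta$. It therefore suffices to show that $\delta_t$ is supported on at most $26R$ real points for each of our $t$.

\smallskip
\noindent\textsc{Step 1 [The curve $Y$].}
We add small general real polynomials of degree one to $g_4,\ldots,g_n$ in turn. This keeps the gap, since $\gamma\le a$. By Bertini's theorem, for each of our $t$ the last $n-3$ equations of \eqref{coupled} then define a smooth irreducible curve $Y\subset\CC^{n-2}$. We fix $t$ from now on.

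The homogenized equations have only one zero at infinity, given by $x_4=\cdots=x_n=0$. So the projective closure of $Y$ is their complete intersection. Let $H$ be the divisor at infinity on its normalization and let $g$ be the genus of the normalization. By B\'ezout's theorem and the adjunction formula,
\[
\deg H=\Delta,\qquad 2g-2\le(N_4+\cdots+N_n-n+1)\Delta\le d\Delta .
\]
The first equation of \eqref{coupled} says that $x_2=\varphi$, where $\varphi=x_3^{N_3}/t-g_3$ lies in the Riemann--Roch space $\mathcal L(N_3H)$. All but finitely many fibres of $\varphi:Y\to\CC$ consist of $R'$ distinct points. Over a real value close to $0$, at most $n^{-9}R'$ of them are nonreal. In particular, $Y$ has infinitely many real points.

\smallskip
\noindent\textsc{Step 2 [A support for $\delta_t$].}
Choose a set $A$ of $2N_1$ real numbers and divide it into $n^3$ parts $A_i$, each of size at most
\[
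L=\lceil2N_1/n^3\rceil\le3N_1/n^3 .
\]
Choose also $n^3$ pairwise disjoint sets $A'_i$, each consisting of $3N_2$ general real numbers close to $0$. For $x_1\in A_i$, the coefficient of $x_2^{a_2}$ in $\mu_t(F)$ is a fixed combination of the values of $\mu_t(F)$ at $x_2\in A'_i$, because $a+a_1+a_2<3N_2$. That coefficient is a polynomial in $x_1$ of degree at most $a+a_1<2N_1$, so it is determined linearly by its values on $A$. By Lemma \ref{pencil}(2), $\delta_t$ is supported on
\[
Z=\bigcup_i\big\{(x_1,\varphi(y),y):\ x_1\in A_i,\ y\in Y,\ \varphi(y)\in A'_i\big\},\qquad|Z|=6R .
\]
Let $W$ be the set of nonreal points $y$ occurring here. It is stable under conjugation, and
\[
|W|\le3n^3N_2\cdot n^{-9}R'\le3N_2R'/n^3 .
\]

\smallskip
\noindent\textsc{Step 3 [A real curve through the nonreal points of $Z$].}
Choose distinct real points $y_1,y_2\in Y$, and let $m$ be the least integer with $m\Delta>|W|+3+d\Delta$. Then $m\Delta\le|W|+(d+4)\Delta$, and the divisor $mH-W-2y_1-y_2$ has degree greater than $2g-2$. By the Riemann--Roch theorem, we can prescribe the values of an element of $\mathcal L(mH)$ on $W\cup\{y_1,y_2\}$ together with its derivative at $y_1$. If these data are invariant under conjugation, averaging with the conjugate function gives a real solution. Hence there are real $\psi_0,\ldots,\psi_{L-1}\in\mathcal L(mH)$ such that
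\[
\Psi(x_1,y)=x_1^L+\psi_{L-1}(y)x_1^{L-1}+\cdots+\psi_0(y)
\]
has the following properties.
\begin{enumerate}
\item[(i)] If $y\in W$ and $\varphi(y)\in A'_i$, then $\Psi(\cdot,y)$ vanishes on $A_i$.
\item[(ii)] All $\psi_l$ vanish at $y_1$, and $\psi_0$ has a simple zero there.
\item[(iii)] $\Psi(\cdot,y_2)$ has a simple real root.
\end{enumerate}
Condition (i) can be imposed because $i$ is determined by $y$ and $|A_i|\le L$. Let
\[
\Gamma=\{(x_1,\varphi(y),y):\ y\in Y,\ \Psi(x_1,y)=0\}.
\]
This real curve contains all nonreal points of $Z$ by (i). It is irreducible by (ii) and Eisenstein's criterion. It has infinitely many real points by (iii) and the implicit function theorem.

\smallskip
\noindent\textsc{Step 4 [Counting].}
The map $\Gamma\to Y$ has degree $L$. So the poles of $x_2,\ldots,x_n$ are bounded by the pullback of $N_3H$, which has degree $LR'$. For general $c\in\CC$, the function $\Psi(c,\cdot)$ is a nonzero element of $\mathcal L(mH)$ and has at most $m\Delta$ zeros. Thus the polar divisor of $x_1$ has degree at most $m\Delta$. By Lemma \ref{curve}, the nonreal points of $Z$ can be replaced by at most
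\[
d(LR'+m\Delta)+1\le dLR'+d|W|+2d^2\Delta
\]
real points. Since $d\le2n^3a$ and $n^6\le a<N_1\le N_2\le N_3$, we have
\[
dLR'\le6aN_1R'\le6R,\qquad d|W|\le6aN_2R'\le6R,\qquad 2d^2\Delta\le8n^6aR'\le8R .
\]
Together with the real points of $Z$, this gives at most $26R$ points.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $n'$ be the largest index in $\{1,\ldots,n\}$ with $a_{n'}\le(n')^2a$, and let $n'=0$ if there is none. For $i>n'$ we have $N_i+a\le(1+i^{-2})N_i$, and $\prod_{i\ge1}(1+i^{-2})<4$. So Lemma \ref{apolarity} gives
\[
\frac{\rank_\R(M)}{\rank_\CC(M)}\le4\cdot\frac{\rho(a_0,\ldots,a_{n'})}{N_1\cdots N_{n'}} .
\]
If $n'<n_0$, the last fraction is at most $2^{n_0}$ by Lemma \ref{apolarity}(2). Otherwise it is at most $26(80h(n',a)+1)$ by Proposition \ref{upper}. We always have $h(n',a)=O(1+\log n)$. If $a\ge(\log n)^{10}$, then also $a\ge(\log n')^{10}$, and so $h(n',a)=O(1+\log n/\log(a+1))$.
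\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
For all but finitely many $n$ we have $n^\varepsilon\ge(\log n)^{10}$, and the first bound of Theorem \ref{main_thm} gives the factor $C(1+1/\varepsilon)$. The second bound covers the remaining $n$.
\end{proof}

\subsection{Remarks and comparisons}\label{subsect_remarks}

\begin{remark}\label{comparison}
Let $M=(X_0\cdots X_n)^a$. The quotient of the bound \eqref{HMbound} by the complex rank $(a+1)^n$ is
\[
\sum_{i=0}^n\Big(\frac{a-1}{a+1}\Big)^i,
\]
which is at least $(n+1)/9$ for $a\ge n\ge2$. So in this range \eqref{HMbound} exceeds the real rank by a factor of exact order $n$. Table \ref{compareTable} lists the coefficient of $a^n$ in several upper bounds, for fixed $n$ and $a\to\infty$. It includes the bound of Blekherman and Teitler \cite{BT} by twice the generic rank. No upper bound can have a coefficient less than $1$.

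\begin{table}[htb]
\centering
\begin{tabular}{lcccc}
\toprule
Bound & \cite{BT} & \cite{CKOV} & \cite{HM} & Theorem \ref{main_thm}\\
\midrule
Coefficient of $a^n$ & $\dfrac{2(n+1)^n}{(n+1)!}$ & $2^n$ & $n+1$ & $C$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the real rank of $(X_0\cdots X_n)^a$ as $a\to\infty$}\label{compareTable}
\end{table}
\end{remark}

\begin{remark}\label{limits}
Theorem \ref{main_thm} leaves three things open.
\begin{enumerate}
\item We have neither proved nor disproved that $\rank_\R(M)/\rank_\CC(M)$ is bounded over all monomials. By Corollary \ref{main_cor} and \eqref{HMbound}, the quotient can tend to infinity only along a sequence with $a\to\infty$ and $\log a=o(\log n)$. In our proof the term $\log n/\log(a+1)$ comes from replacing $D_j$ by $E_j$. This loses up to a fraction $k^{-h}$ of the zeros per variable, so we need $k^h$ to exceed a power of $n$.
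\item The constant $C$ has not been optimized and is large. For small $n$, the bound \eqref{HMbound} remains the better one. The best constant in Corollary \ref{main_cor} is at least $2$, as the monomials $X_0^aX_1^a$ show \cite{BCG}.
\item The bound \eqref{HMbound} also holds over $\QQ$ \cite{HM}. Our points need not be rational, so we make no claim about the rational rank.
\end{enumerate}
\end{remark}

\end{document}
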